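\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ca}{\mathcal{A}} \newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}} \newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}} \newcommand{\cg}{\mathcal{G}}
\newcommand{\cq}{\mathcal{Q}} \newcommand{\cv}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}   \newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}  \newcommand{\EE}{\mathbb{E}}
\newcommand{\al}{\alpha}      \newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\noindent
{\Large\bf Polish topologies and Feller processes\\[2mm]
for $L^p$-resolvents and semi-Dirichlet forms}

\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
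\end{center}

\noindent{\small {\bf Abstract.}
Every semi-Dirichlet form on an uncountable Lusin measurable space $E$ is shown to be quasi-regular for a Polish topology on $E$ itself; no points have to be added. The topology can be chosen so that the form is associated with a Hunt process which has a Feller semigroup and whose law depends continuously on the starting point. On a countable space the same holds for all forms if and only if the masses of the atoms are bounded away from zero. Otherwise some symmetric form requires a continuum of new points. For $L^p$-resolvents we obtain right processes without enlargement on exactly the same spaces, and we characterize the resolvents which admit a Hunt process of the above kind.}

\section*{Introduction}

Let $(E,\cb)$ be a Lusin measurable space and $\mu$ a $\sigma$-finite measure on it. A semi-Dirichlet form on $L^2(E,\mu)$, or more generally a sub-Markovian strongly continuous resolvent of contractions on $L^p(E,\mu)$, is defined without reference to a topology. A topology is needed once we ask for a Markov process with regular paths, and for forms the relevant compatibility condition is quasi-regularity (see \cite{MR}, \cite{MOR}). This leads to a question which is attributed to G.~Mokobodzki in \cite{BBR08}. Does $E$ always carry a Lusin topology, with Borel $\sigma$-algebra $\cb$, for which a given form is quasi-regular?

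Beznea, Boboc and R\"ockner \cite{BBR} answered the question up to an enlargement of the space. After a suitable null set is added to $E$, every $L^p$-resolvent comes from a right process and every semi-Dirichlet form is quasi-regular. Under a condition $(*)$ on the regularity of potentials, their process is $\mu$-special standard. They expected the enlargement to be unavoidable in general, but left this open. The later non-existence results in \cite{BCR22} do not decide the matter, because they apply to kernels prescribed at every point or to a prescribed topology (see the end of Section 2). Sufficient conditions for the standard or the Hunt property have been found for generalized Dirichlet forms in \cite{St}, \cite{PT}, by comparison with a semi-Dirichlet form in \cite{BT}, and by means of Lyapunov functions and Feller type hypotheses in \cite{BCR24}.

In this paper we settle the question and also strengthen the conclusions of \cite{BBR}. Consider the condition
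\begin{center}
$(\dagger)$\hspace{5mm}{\it $E$ is uncountable, or $\ \inf\{\mu(\{x\}) \mid x\in E,\ \mu(\{x\})>0\}>0$.}
\end{center}
We prove that all semi-Dirichlet forms, or equivalently all $L^p$-resolvents with $p<\infty$, can be realized on $E$ itself if and only if $(\dagger)$ holds (Theorems 2.3 and 4.2). If $(\dagger)$ fails, then not even countably many new points suffice. If it holds, then for every semi-Dirichlet form we obtain a {\it Polish} topology and a {\it Hunt} process, starting from every point. Its semigroup preserves the bounded continuous functions on $E\cup\{\Delta\}$, where $\Delta$ is the cemetery, and its law on the Skorokhod space is continuous in the starting point. Thus the Feller property is here a conclusion rather than a hypothesis. For a general $L^p$-resolvent such a process exists if and only if a condition $(**)$ holds, which is strictly weaker than $(*)$ (Theorem 3.3). An example shows that one cannot ask for a Feller semigroup on $C_0$ of a locally compact space.

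For uncountable $E$ the removal of the enlargement is elementary: the new points are exchanged for a null subset of $E$. The main work lies in obtaining the Polish, Hunt and Feller properties together. Like \cite{Fu} and \cite{BBR}, we use the compactification method of Ray and Knight (see \cite{Ge}, \cite{GS}, \cite{Sh}). In general it makes only the resolvent continuous, and it creates branch points. The additional idea is to close the algebra of functions also under the maximal operator $u\mapsto \EE^{\,\cdot}\sup_t e^{-t}|u(X_t)|$. The good starting points then form an invariant $G_\delta$ set. This shows in addition that every Borel Hunt process extends to a Feller one on a Polish space (Theorem 3.2).

Section 1 collects what we need about right processes and Ray resolvents. In Section 2 we construct right processes on $E$ itself, and Section 3 treats the Hunt and Feller properties. Semi-Dirichlet forms and countable spaces are discussed in Section 4. Two routine proofs are deferred to the Appendix.

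\section{Preliminaries on right processes and Ray resolvents}

A {\it Lusin topological space} means here a space homeomorphic to a Borel subset of a compact metric space. We use two facts from \cite[\S 15]{Ke}. An injective measurable map between Lusin spaces is an isomorphism onto a Borel set, and any two uncountable Lusin measurable spaces are isomorphic. We also use the following consequence of the portmanteau theorem.

\smallskip
(W) If probabilities on a metric space converge weakly, and they and their limit are carried by a Borel set $H$, then they converge weakly on $H$.

\medskip
\noindent{\bf Right processes}

By a {\it right process} $X$ with state space $S$ we mean a Borel right process in the sense of \cite{Ge}, \cite{Sh}. It is a normal strong Markov process with right continuous paths and Borel transition function $(P_t)_{t\geq0}$ on a Lusin topological space $S_\Delta=S\cup\{\Delta\}$, where $\Delta$ is a trap. The point $\Delta$ need not be isolated, and the notion of right process depends only on the topology of $S$. We regard $P_t$ and the resolvent $(U_\al)_{\al>0}$ as kernels on $S_\Delta$, so that $\al U_\al1=1$. Functions given on $S$ are extended by $0$ at $\Delta$.

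A function $s\geq 0$ is {\it $1$-supermedian} if $\al U_{\al+1}s\leq s$ for all $\al>0$. Then $\al U_{\al+1}s$ increases with $\al$, and $s$ is {\it $1$-excessive} if the limit is $s$. Let $\cc$ be the set of all bounded Borel functions $u$ on $S_\Delta$ such that $t\mapsto u(X_t)$ is $\PP^x$-a.s.\ right continuous for every $x$. It is a uniformly closed algebra which contains the bounded Borel $1$-excessive functions, as well as $U_\al f$ for all bounded Borel $f$. For $u\in\cc$ we have $\al U_\al u\to u$ pointwise as $\al\to\infty$. Hence the $1$-supermedian elements of $\cc$ are $1$-excessive.

We call $X$ a {\it Feller--Hunt process} if it has the following three properties.

\smallskip
(F1) $S_\Delta$ is Polish and $X$ is a Hunt process. That is, its paths have left limits in $S_\Delta$ and, for every initial law, $X_{T_n}\to X_T$ a.s.\ on $[T<\infty]$ whenever $T_n\nearrow T$ are stopping times.

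(F2) For every $f\in C_b(S_\Delta)$ the function $(t,x)\mapsto P_tf(x)$ is continuous on $[0,\infty)\times S_\Delta$.

(F3) The map $x\mapsto\PP^x$ is weakly continuous from $S_\Delta$ into the probabilities on the Skorokhod space $\mathbb{D}([0,\infty),S_\Delta)$.

\smallskip
Let $\nu$ be a probability on $S_\Delta$ and $(\cf_t)$ the usual $\PP^\nu$-augmentation of the natural filtration. We say that $X$ is {\it $\nu$-special} if $X_T$ is $\bigvee_n\cf_{T_n}$-measurable whenever $T_n\nearrow T$ are stopping times and $T$ is bounded. This is one of the requirements in the definition of a $\nu$-special standard process (see \cite[Ch.~IV]{MR}). A Hunt process is $\nu$-special for every $\nu$.

If $S$ is a subspace of a Lusin topological space $S'$, we extend $X$ to a right process on $S'$ by making every point of $S'\setminus S$ a trap. If $S'_\Delta$ is the topological sum of $S_\Delta$ and a Polish space, this extension preserves (F1)--(F3), and also the property $U_\al(C_b)\subset C_b$.

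Fix a countable family of sets which generates the Borel $\sigma$-algebra of $S$, is stable under finite intersections and contains a sequence increasing to $S$. Let $(f_k)_k$ be the indicators of these sets. Then {\it the functions $U_1f_k$ separate the points of $S_\Delta$.} Indeed, their values at $x$ determine the probability $U_1(x,\cdot)$. By the resolvent equation they determine all the measures $\al U_\al(x,\cdot)$, and these converge weakly to the Dirac measure $\eps_x$.

\medskip
\noindent{\bf Ray resolvents}

A Markovian resolvent $(R_\al)_{\al>0}$ on a compact metrizable space $K$ is a {\it Ray resolvent} if $R_\al(C(K))\subset C(K)$ and the continuous $1$-supermedian functions separate the points. The following assertions are classical; see \cite[\S\S 3--5]{Ge} and \cite[\S 9]{Sh}.

$i)$ There is a unique semigroup $(Q_t)_{t\geq0}$ of Markov kernels on $K$ such that, for $u\in C(K)$ and $y\in K$, the function $t\mapsto Q_tu(y)$ is right continuous and has Laplace transform $\al\mapsto R_\al u(y)$. In particular $Q_0u=\lim_{\al\to\infty}\al R_\al u$. If $s\in C(K)$ is $1$-supermedian, then $e^{-t}Q_ts\leq s$.

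$ii)$ The set $D=\{y\in K\mid Q_0(y,\cdot)=\eps_y\}$ is a $G_\delta$ set which carries all the measures $Q_t(y,\cdot)$. The restriction of $(Q_t)$ to $D$ is the transition function of a right process $Y$, the {\it Ray process}, whose paths have left limits in $K$.

$iii)$ If $T_n\nearrow T$ are stopping times, then $Y_T=\lim_nY_{T_n}$ a.s.\ on the set $[T<\infty,\ \lim_nY_{T_n}\in D]$.

\smallskip
Let again $X$ be a right process. We call a uniformly closed separable subalgebra $\ca$ of $\cc$ {\it admissible} if it contains the constants, separates the points of $S_\Delta$, is stable under all $U_\al$, and is generated as a closed algebra by its $1$-excessive elements. The next lemma is the usual Ray--Knight construction. Its proof is recalled in the Appendix.

\begin{lem}
Let $\ca$ be admissible. There are a compact metrizable space $K$ and an injective Borel map $j:S_\Delta\to K$ with dense range such that $u\mapsto u\circ j$ maps $C(K)$ isometrically onto $\ca$. There is a Ray resolvent on $K$ with
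\begin{equation}\label{int}
(R_\al f)\circ j=U_\al(f\circ j)\quad\mbox{for all bounded Borel functions $f$ on $K$}.
\end{equation}
We have $j(S_\Delta)\subset D$, the point $j(\Delta)$ is a trap, and the differences of $1$-excessive elements of $\ca$ are dense in $\ca$.
\end{lem}

We identify $S_\Delta$ with $j(S_\Delta)$ as a measurable space, and $\ca$ with $C(K)$. An inequality between elements of $\ca$ which holds on $S_\Delta$ then holds on $K$.

\section{Right processes on the original space}

From now on $(E,\cb)$ is a Lusin measurable space, $\mu\neq0$ is a $\sigma$-finite measure on it, and $1\leq p<\infty$. Further, $\cv=(V_\al)_{\al>0}$ is a sub-Markovian strongly continuous resolvent of contractions on $L^p(E,\mu)$. A topology on $E$ is {\it compatible} if its Borel $\sigma$-algebra is $\cb$.

A {\it model} of $\cv$ consists of a right process $X$ with state space $S$, a set $E_0\in\cb$ with $\mu(E\setminus E_0)=0$, and an injective measurable map $i:E_0\to S$ such that
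$$
(U_\al f)\circ i=V_\al(f\circ i)\quad\mu\mbox{-a.e.}
$$
for all $\al>0$ and all bounded Borel $f$ on $S$ with $f\circ i\in L^p(E,\mu)$. Using $i$, we regard $\mu$ as a measure on $S$. If $S$ is $E$ with a compatible topology and $i$ is the identity, we say that $X$ is {\it associated with $\cv$ on $E$}.

Our starting point is \cite[Theorem 2.2]{BBR}, which in this language says that {\it every $\cv$ has a model}. (The topology constructed there is a Ray topology, so it is metrizable.)

Let $\ca$ be an admissible algebra for a model, and let $H\subset D$ be a Borel set which contains $\Delta$, carries $\mu$ and is never left by the Ray process. By \eqref{int}, the Ray process restricted to $H$ is again a model, with state space $H\setminus\{\Delta\}$.

\begin{lem}
Let $E$ be uncountable, $E_0\in\cb$ a set of full measure, $S$ a Lusin space and $i:E_0\to S$ an injective measurable map. Then there is a measurable isomorphism from $E$ onto the disjoint union $S\sqcup[0,1]$ which equals $i$ $\mu$-a.e. If $\mu$ is not carried by a countable set, there is also such an isomorphism from $E$ onto $S$.
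\end{lem}

\begin{proof}
Every uncountable set in $\cb$ contains an uncountable null set $N\in\cb$. Indeed, it is isomorphic to $[0,1]^2$, and only countably many of the disjoint sets $\{t\}\times[0,1]$ can have positive measure.

For the first assertion choose such a set $N\subset E$. For the second one, $E_0$ is uncountable and we choose $N\subset E_0$. Put $E'=E_0\setminus N$. Then $E\setminus E'$ is uncountable. The complement of $i(E')$ in the target space is an uncountable Borel set too, since it contains $[0,1]$, respectively $i(N)$. We extend $i|_{E'}$ by any measurable isomorphism between the two complements.
\end{proof}

Consequently, if $E$ is uncountable, any model can be {\it transferred to $E$}. We form the topological sum of its state space and an interval $[0,1]$ of traps, and we carry the topology and the process over to $E$ by the isomorphism of Lemma 2.1. The resulting process is associated with $\cv$ on $E$.

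\begin{lem}
If $E$ is countable and $(\dagger)$ holds, then $\cv$ is associated on $E$ with a Feller--Hunt process.
\end{lem}

\begin{proof}
Let $M$ be the set of points of positive mass, with the discrete topology. By $(\dagger)$, the space $L^p(E,\mu)$ is continuously and densely embedded in $C_0(M)$. The operators $\al V_\al$ are contractions for the uniform norm, and $\al V_\al f\to f$ uniformly on $M$ for $f\in L^p(E,\mu)$. So $\cv$ extends to a strongly continuous sub-Markovian resolvent on $C_0(M)$. By the Hille--Yosida theorem it comes from a Feller semigroup on $C_0(M)$. The corresponding process on the one-point compactification $M_\Delta$ satisfies (F1)--(F3); see \cite[Ch.~4, \S\S 2--3]{EK}. It remains to add the points of $E\setminus M$ as isolated traps.
\end{proof}

\begin{thm}
Suppose that $(\dagger)$ holds.

$a)$ There are a Polish topology on $E_\Delta$, inducing a compatible Polish topology on $E$, and a right process associated with $\cv$ on $E$ whose resolvent maps $C_b(E_\Delta)$ into itself.

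$b)$ If $E$ is uncountable, there are also a compatible compact metrizable topology on $E$ and a right process with c\`adl\`ag paths associated with $\cv$ on $E$.
\end{thm}

\begin{proof}
Take a model of $\cv$, and choose the indicators $f_k$ of Section 1 with $\mu(f_k)<\infty$. Let $\ca_0$ be the smallest algebra of functions which contains all $U_1f_k$ and is stable under $u\mapsto|u|$ and under all $U_\al$. Its elements belong to $\cc$ and to $L^p(\mu)$, and they vanish at $\Delta$. All the operations involved are continuous for the uniform norm, and so is $\al\mapsto U_\al$. Hence $\ca_0$ is separable. Let $\ca$ be the uniform closure of $\ca_0+\R$, and put
\begin{equation}\label{gen}
G=\{U_1f_k\mid k\geq1\}\cup\{U_1f\mid f\in\ca_0,\ f\geq0\}.
\end{equation}

We claim that $\ca$ equals the closed algebra $\ca'$ generated by $G$ and $1$. The algebra $\ca'\cap\ca_0$ contains all $U_1f_k$ and is stable under $u\mapsto|u|$. It is also stable under $U_\al$, since for $f\in\ca_0$ we have $U_\al f=U_1g^+-U_1g^-$ with $g=f+(1-\al)U_\al f\in\ca_0$. Thus $\ca_0\subset\ca'$, which proves the claim. In particular $\ca$ is admissible, and the Ray process on $D$ is a model of $\cv$.

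By Lemma 2.2 we may now assume that $E$ is uncountable. The space $D$ is Polish by $ii)$. The map $y\mapsto\al R_\al(y,\cdot)$ is weakly continuous on $K$, so (W) gives $R_\al(C_b(D))\subset C_b(D)$. Transferring this model to $E$ we obtain $a)$.

For $b)$, give the Ray process with state space $D\setminus\{\Delta\}$ a new, isolated cemetery, and extend it by traps to all of $K$. This is a model with compact state space, and its paths are c\`adl\`ag by $ii)$. Since $K\sqcup[0,1]$ is compact, its transfer to $E$ has the required properties.
\end{proof}

\begin{remark*}
$a)$ The transfer changes the kernels and the topology on a null set, and this is essential. By \cite[Theorem 2.5]{BCR22}, the Brownian kernels restricted to $\R\setminus\{0\}$ do not come from a right process in any topology. The Brownian Dirichlet form on $\R\setminus\{0\}$ is not quasi-regular for the Euclidean topology either (see \cite[\S 2.3]{BCR22}). However, the map which sends each positive integer $n$ to $n-1$ and fixes all other points is a measurable isomorphism of $\R\setminus\{0\}$ onto $\R$. For the topology pulled back by this map the form is regular.

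$b)$ The exponent $p=\infty$ is admitted in \cite{BBR}. We leave it out because a resolvent on $L^\infty$ need not be given by kernels. An example is $V_\al f=(f+\al^{-1}\ell(f))/(1+\al)$, where $\ell$ is a mean on $L^\infty$ which is not countably additive. For uncountable $E$, Theorem 2.3 and its proof remain valid for every resolvent on $L^\infty$ which has a model.
\end{remark*}

\section{The Hunt property and Feller semigroups}

Let first $X$ be an arbitrary right process. For $u\in\cc$ we define
$$
\Psi u(x)=\EE^x\Big[\sup_{t\geq0}e^{-t}|u(X_t)|\Big],\qquad x\in S_\Delta .
$$
The supremum may be taken over rational $t$, so $\Psi u$ is Borel. Clearly
$$
|u|\leq\Psi u\leq\|u\|_\infty,\qquad |\Psi u-\Psi v|\leq\Psi(u-v).
$$
Moreover $e^{-t}P_t\Psi u(x)=\EE^x[\sup_{r\geq t}e^{-r}|u(X_r)|]$ increases to $\Psi u(x)$ as $t\searrow0$. Hence $\Psi u$ is $1$-excessive, and in particular $\Psi(\cc)\subset\cc$.

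Part $b)$ of the next lemma is the classical Dini type argument for regular potentials (cf.\ \cite[Ch.~IV]{BG}). The link between the special property and the behaviour of $U_\al f$ along increasing stopping times is also well known (cf.\ \cite{Ge}, \cite{Sh}). What we need in addition is stability under $\Psi$.

\begin{lem}
Let $X$ be $\nu$-special. Denote by $\cq$ the set of all $u\in\cc$ such that $u(X_{T_n})\to u(X_T)$ $\PP^\nu$-a.s.\ whenever $T_n\nearrow T$ are stopping times and $T$ is bounded.

$a)$ $\cq$ is a uniformly closed algebra which contains $U_\al f$ for all bounded Borel $f$ on $S_\Delta$, and $\Psi(\cq)\subset\cq$.

$b)$ If $v\in\cq$ is $1$-excessive, then $\nu\big(\Psi(v-nU_{n+1}v)\big)\to0$.
\end{lem}

\begin{proof}
$a)$ It is clear that $\cq$ is a closed algebra. Let $T_n\nearrow T$ with $T$ bounded, and put $\cg=\bigvee_n\cf_{T_n}$. Suppose that $Z$ is a bounded measurable functional of the path such that $Z\circ\theta_{T_n}\to Z\circ\theta_T$ a.s., and put $z(x)=\EE^x[Z]$. By the strong Markov property, martingale convergence and Hunt's lemma, a.s.
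\begin{equation}\label{hunt}
\begin{split}
z(X_{T_n})=\EE^\nu[Z\circ\theta_{T_n}\mid\cf_{T_n}]\longrightarrow{}&\EE^\nu[Z\circ\theta_T\mid\cg]\\
&=\EE^\nu[z(X_T)\mid\cg]=z(X_T).
\end{split}
\end{equation}
The last equality holds because $X$ is $\nu$-special. For $Z=\int_0^\infty e^{-\al t}f(X_t)\,dt$ the map $t\mapsto Z\circ\theta_t$ is continuous, so $U_\al f\in\cq$.

Now let $u\in\cq$. The process $u(X_t)$ has a.s.\ left limits. To see this, fix rationals $a<b$ and $N>0$, and consider the successive times at which $u(X_t)$ goes below $a$ and above $b$, truncated at $N$. They form an increasing sequence of stopping times, along which $u(X_t)$ converges a.s. Hence a.s.\ only finitely many of them are smaller than $N$.

Take $Z=\sup_{t}e^{-t}|u(X_t)|$, so that $Z\circ\theta_t=e^t\sup_{r\geq t}e^{-r}|u(X_r)|$. On the set where $T_n<T$ for all $n$, the left limit of $u(X_t)$ at $T$ is a.s.\ equal to $\lim_nu(X_{T_n})=u(X_T)$. Therefore $Z\circ\theta_{T_n}\to Z\circ\theta_T$ a.s.\ on this set, and trivially on its complement. By \eqref{hunt} we get $\Psi u\in\cq$.

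$b)$ The functions $h_n=v-nU_{n+1}v$ belong to $\cq$ and decrease to $0$ everywhere. Fix $\eps,N>0$. The stopping times $T_n=N\wedge\inf\{t\geq0\mid h_n(X_t)>\eps\}$ increase to some $T\leq N$. On the set where $T_n<N$ for all $n$, right continuity gives
$$
h_m(X_{T_n})\geq h_n(X_{T_n})\geq\eps\quad\mbox{for }n\geq m.
$$
Thus a.s.\ on this set $h_m(X_T)\geq\eps$ for all $m$, and so the set is negligible. It follows that $\lim_n\sup_te^{-t}h_n(X_t)\leq\eps+e^{-N}\|v\|_\infty$ a.s. Since $\eps$ and $N$ are arbitrary, the assertion follows by dominated convergence.
\end{proof}

The following theorem involves no reference measure.

\begin{thm}
For every right process $X$ there are an admissible algebra and a $G_\delta$ subset $H$ of the corresponding space $K$, with $\Delta\in H\subset D$, such that the following assertions hold.

$a)$ The Ray process started in $H$ stays in $H$, together with its left limits, and its restriction to $H$ is a Feller--Hunt process.

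$b)$ If $X$ is $\nu$-special, then $\nu(H)=1$. In particular, $S_\Delta\subset H$ if $X$ is a Hunt process.
\end{thm}

\begin{proof}
{\it The algebra.} Let $\ca$ be the smallest closed subalgebra of $\cc$ which contains $1$ and all $U_1f_k$ and is stable under $\Psi$ and all $U_\al$. It is separable, because $\Psi$ and $(\al,u)\mapsto U_\al u$ are continuous for the uniform norm. Let $\ca'$ be the closed algebra generated by the $1$-excessive elements of $\ca$. It contains $1$, all $U_1f_k$, $\Psi(\ca)$ and $U_1(\ca)$. Since $U_\al(\ca)\subset U_1(\ca)$, minimality gives $\ca'=\ca$. So $\ca$ is admissible, and we apply Lemma 1.1.

For $u\in\ca$ put
$$
u_n=nU_{n+1}u,\qquad s^u_n=\Psi(u-u_n).
$$
These functions belong to $\ca=C(K)$. On $K$, the function $s_n^u$ is $1$-supermedian and
\begin{equation}\label{dom}
|u-u_n|\leq s_n^u,\qquad \|s_n^u-s_n^v\|_\infty\leq2\|u-v\|_\infty\quad(u,v\in\ca).
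\end{equation}
We define
$$
H=\{y\in K\mid \liminf_n s_n^u(y)=0\ \mbox{ for all }u\in\ca\}.
$$
By \eqref{dom} it suffices to let $u$ run through a countable dense subset of $\ca$. Since
$$
[\liminf_ns_n^u=0]=\bigcap_k\bigcup_{n\geq k}[s_n^u<1/k],
$$
the set $H$ is a $G_\delta$, hence Polish. If $y\in H$, then \eqref{dom} and $i)$ give $Q_0u(y)=\lim_nu_n(y)=u(y)$ for all $u\in\ca$. Thus $H\subset D$.

{\it Proof of $b)$.} If $X$ is $\nu$-special, then $\ca\subset\cq$ by Lemma 3.1 $a)$. By Lemma 3.1 $b)$ we have $\nu(s_n^u)\to0$ for every $1$-excessive $u\in\ca$. This extends to differences of such functions, since $\Psi$ is subadditive. It then extends to all $u\in\ca$ by Lemma 1.1 and \eqref{dom}. Fatou's lemma yields $\nu(H)=1$. The choice $\nu=\eps_\Delta$ gives $\Delta\in H$, and for a Hunt process we may take any Dirac measure.

{\it Invariance and} (F1). Let $y\in H$ and $u\in\ca$, and choose $n_k\nearrow\infty$ with $s^u_{n_k}(y)\leq4^{-k}$. By $i)$, $e^{-t}s_n^u(Y_t)$ is a positive right continuous supermartingale, so
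$$
\PP^y\Big(\sup_te^{-t}s^u_{n_k}(Y_t)>2^{-k}\Big)\leq2^{-k}.
$$
By the Borel--Cantelli lemma, $\sup_te^{-t}s^u_{n_k}(Y_t)\to0$ a.s. As the functions $s^u_n$ are continuous on $K$, the same holds with $Y_{t-}$ in place of $Y_t$. Letting $u$ run through a countable dense set, we conclude that a.s.\ $Y_t\in H$ for all $t\geq0$ and $Y_{t-}\in H$ for all $t>0$. Since $H\subset D$, assertion $iii)$ gives (F1).

{\it Proof of} (F2). Let $u\in\ca$. From the identity
$$
Q_tu_n=ne^{(n+1)t}\int_t^\infty e^{-(n+1)r}Q_ru\,dr
$$
we get $Q_0u_n=u_n$ and $|Q_tu_n-Q_ru_n|\leq2n\|u\|_\infty|t-r|$ on $K$. Let $y_k\to y$ in $K$ and fix $n$. The functions $t\mapsto Q_tu_n(y_k)$ are uniformly bounded and equi-Lipschitz, and their Laplace transforms $R_\al u_n(y_k)$ converge to $R_\al u_n(y)$. By the Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms, they converge locally uniformly to $t\mapsto Q_tu_n(y)$. On the other hand, by \eqref{dom} and $i)$,
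\begin{equation}\label{err}
|Q_tu-Q_tu_n|\leq e^ts_n^u\quad\mbox{on }K.
\end{equation}
Hence, if $t_k\to t$, then for every $n$
$$
\limsup_k|Q_{t_k}u(y_k)-Q_tu(y)|\leq2e^ts^u_n(y).
$$
If $y\in H$, the infimum over $n$ of the right hand side is $0$. Thus $Q_{t_k}(y_k,\cdot)\to Q_t(y,\cdot)$ weakly on $K$. If all $y_k$ lie in $H$ as well, these measures are carried by $H$, and (F2) follows from (W).

{\it Proof of} (F3). Let $y_k\to y$ in $H$. By (F2) and the Markov property, the finite dimensional distributions of $\PP^{y_k}$ converge to those of $\PP^y$. We prove tightness in $\mathbb{D}([0,\infty),K)$ by Aldous' criterion (see \cite[Theorems 16.10 and 16.11]{Ka}). The compact space $K$ is metrized by $\sum_m2^{-m}|g_m(x)-g_m(x')|$, where $(g_m)_m$ is dense in the unit ball of $\ca$. So it suffices to show that
\begin{equation}\label{ald}
\EE^{y_k}\big[(u(Y_{\tau_k+\delta_k})-u(Y_{\tau_k}))^2\big]\longrightarrow0
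\end{equation}
for all $u\in\ca$, all stopping times $\tau_k$ bounded by a constant $N$, and all positive numbers $\delta_k\to0$.

By \eqref{dom}, \eqref{err} and the Lipschitz bound,
$$
|Q_\delta u-u|\leq(e^\delta+1)s_n^u+2n\|u\|_\infty\delta .
$$
Optional stopping gives $\EE^{y_k}[s_n^u(Y_{\tau_k})]\leq e^Ns_n^u(y_k)$. Therefore
$$
\limsup_k\EE^{y_k}\big[|Q_{\delta_k}u-u|(Y_{\tau_k})\big]\leq2e^N\inf_ns_n^u(y)=0 .
$$
The same holds for $u^2\in\ca$. By the strong Markov property, the left hand side of \eqref{ald} equals
$$
\EE^{y_k}\Big[\big(Q_{\delta_k}(u^2)-u^2-2u\,(Q_{\delta_k}u-u)\big)(Y_{\tau_k})\Big],
$$
and \eqref{ald} follows. Thus $\PP^{y_k}\to\PP^y$ weakly on $\mathbb{D}([0,\infty),K)$. All these laws are carried by the topological subspace $\mathbb{D}([0,\infty),H)$, so (W) gives (F3).
\end{proof}

We return to the resolvent $\cv$. Fix a probability $\lambda$ with a bounded and strictly positive density with respect to $\mu$. Then $\lambda(|w|)\leq C\|w\|_p$ for all $w\in L^p(E,\mu)$, with a constant $C$. As in \cite{BBR}, a {\it $1$-potential} is an element $w\in L^p_+(E,\mu)$ with $\al V_{\al+1}w\leq w$ for all $\al>0$. We introduce the following condition.

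\begin{quote}
$(**)$\quad{\it If $f\in L^p_+(E,\mu)$ is bounded and $v=V_1f\wedge1$, then there are $1$-potentials $w_n\geq v-nV_{n+1}v$ with $\|w_n\|_p\to0$.}
\end{quote}

In the terminology of \cite{BBR}, it asks that the truncated potentials $V_1f\wedge1$ be regular. It is related in spirit to Stannat's condition D3 for generalized Dirichlet forms (see \cite{St}, \cite{PT}). For the use of regular excessive functions in proving standardness, see also \cite[Ch.~3]{BB}.

\begin{thm}
Suppose that $(\dagger)$ holds. Then the following assertions are equivalent.

$a)$ $\cv$ satisfies $(**)$.

$b)$ $\cv$ has a $\lambda$-special model.

$c)$ There are a compatible Polish topology on $E$ and a Feller--Hunt process associated with $\cv$ on $E$.
\end{thm}

\begin{proof}
The implication $c)\Longrightarrow b)$ is clear.

$b)\Longrightarrow c)$. If $E$ is countable, we use Lemma 2.2. Otherwise we apply Theorem 3.2 to the given model. The set $H$ carries $\lambda$, hence $\mu$. So the Ray process on $H$ is a Feller--Hunt model, and we transfer it to $E$.

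$b)\Longrightarrow a)$. Choose a bounded positive Borel version of $f$ on the state space of the model. By Lemma 3.1 $a)$ with $\nu=\lambda$, the set $\cq$ is a closed algebra containing the constants, hence a lattice. So $v=U_1f\wedge1$ is a $1$-excessive element of $\cq$. The functions
$$
w_n=v\wedge\Psi(v-nU_{n+1}v)
$$
are $1$-potentials which dominate $v-nU_{n+1}v$. By Lemma 3.1 $b)$ they decrease to $0$ $\mu$-a.e. Since $w_n\leq v\in L^p(E,\mu)$, we get $\|w_n\|_p\to0$.

$a)\Longrightarrow b)$. We use the Ray process $Y$ on $D$ from the proof of Theorem 2.3. The set $G$ in \eqref{gen} generates $C(K)$ together with the constants. Hence a countable subset $G_0$ of $G$ separates the points of $K$.

Let $u\in G_0$, let $c>0$ be rational, and put $v=u\wedge c$. This is a continuous $1$-supermedian function on $K$. The functions $h_n=v-nR_{n+1}v$ are continuous, vanish at $\Delta$, and decrease to $h=v-Q_0v\geq0$. We have $v=c\,(V_1(f/c)\wedge1)$ $\mu$-a.e.\ for some bounded $f\in L^p_+(E,\mu)$. So $(**)$ provides $1$-potentials $w_n\geq h_n$ with $\lambda(w_n)\to0$. By Lemma A1 in the Appendix and the continuity of $h_n$,
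$$
\sup_{t>0}e^{-t}h(Y_{t-})\leq\sup_{t\geq0}e^{-t}h_n(Y_t)\longrightarrow0\quad\mbox{in $\PP^\lambda$-probability}.
$$
Consequently, $\PP^\lambda$-a.s., every left limit $y=Y_{t-}$ satisfies
$$
Q_0(u\wedge c)(y)=u(y)\wedge c\quad\mbox{for all $u\in G_0$ and all rational $c>0$}.
$$
The law of a positive random variable $\xi$ is determined by the numbers $\EE[\xi\wedge c]=\int_0^c\PP(\xi>r)\,dr$. Hence $u=u(y)$ $Q_0(y,\cdot)$-a.e.\ for every $u\in G_0$. This means that $Q_0(y,\cdot)=\eps_y$, that is, $y\in D$. By $iii)$, the process $Y$ is quasi-left continuous under $\PP^\lambda$, and so it is $\lambda$-special.
\end{proof}

\begin{remark*}
$a)$ A Feller--Hunt process is $\nu$-special standard and $\nu$-tight for every initial law $\nu$. Indeed, let $g\in C_b(S_\Delta)$ be strictly positive on $S$ and $0$ at $\Delta$. Then $U_1g$ has the same properties. The positive supermartingale $e^{-t}U_1g(X_t)$ stays at $0$ once a left limit vanishes, so $X_{t-}\in S$ before the lifetime. Tightness then follows from \cite[IV, Theorem 1.15]{MR}. Thus $(**)$ is necessary and sufficient for the standardness conclusion of \cite[Theorem 3.3]{BBR}.

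$b)$ A $1$-potential $u$ is {\it regular} if, for all $1$-potentials $u_n\nearrow u$, the smallest $1$-potentials above $u-u_n$ decrease to $0$. By \cite[\S 3]{BBR}, condition $(*)$ of that paper says that every $1$-potential dominated by some $V_1f$, $f\in L^p_+(E,\mu)$, is regular. So $(*)$ implies $(**)$.

The converse fails for the uniform motion to the right on $\R$, with Lebesgue measure. This is a Hunt process, so $(**)$ holds. The $1$-potential $u(x)=e^x1_{[x<0]}$ is dominated by $2V_11_{[0,1]}$, and $u-nV_{n+1}u=e^{(n+1)x}1_{[x<0]}$. For every $1$-potential $w$ the function $e^{-x}w(x)$ has a decreasing version. Hence $w\geq u-nV_{n+1}u$ forces $w\geq u$, and $u$ is not regular.

$c)$ Condition $(**)$ is not automatic. Kill the uniform motion with probability $1/2$ when it reaches $0$ from the left, and take a bounded $f\geq0$ supported by $[0,1]$ with $\int_0^1e^{-t}f(t)\,dt=2$. For $x<0$ we have $v(x)=e^x$ and $(v-nV_{n+1}v)(x)\geq\frac12e^{(n+1)x}$. As in $b)$, this forces $w_n(x)\geq\frac12e^x$ for a.e.\ $x<0$.
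\end{remark*}

\section{Quasi-regularity and countable spaces}

Let $(\ce,D(\ce))$ be a semi-Dirichlet form, that is, a coercive closed form with sub-Markovian resolvent (see \cite{MOR}). We write $\ce_1=\ce+(\cdot,\cdot)_{L^2}$. On a Hausdorff space, an {\it $\ce$-nest} is an increasing sequence of closed sets such that the elements of $D(\ce)$ which vanish a.e.\ outside one of these sets are dense in $D(\ce)$. We use the following known results.

\smallskip
$1)$ If the form is quasi-regular, then there is an $\ce$-nest of compact sets, and every $u\in D(\ce)$ has a version which is continuous on each member of some $\ce$-nest (see \cite[IV, \S 3]{MR}, \cite{MOR}).

$2)$ A semi-Dirichlet form on a Lusin topological space which is associated with a right process is quasi-regular (Fitzsimmons \cite{Fi}; see also \cite{BB}).

$3)$ A quasi-regular semi-Dirichlet form is quasi-homeomorphic to a regular one, on a locally compact separable metric space with a Radon measure of full support (see \cite{HMS}, and \cite{CMR} for Dirichlet forms). In particular, the two forms correspond under a measure preserving isomorphism between Borel sets of full measure.

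\smallskip
We begin with the obstruction. It is a version, in terms of forms, of the chain of Feller and McKean \cite{FM}. Let $F\subset[0,1]$ be compact with $0,1\in F$, and let $M$ be a countable dense subset of $F$ containing $0$. Let $M'$ be a countable, possibly empty, set disjoint from $M$. Let $\mu$ give finite positive mass to each point of $M\cup M'$, with $\mu(M)<\infty$.

Denote by $\mathcal{H}$ the closed subspace of $H^1(0,1)\subset C[0,1]$ formed by the functions which are affine on each component of $[0,1]\setminus F$. An element of $\mathcal{H}$ is determined by its values on $M$. We put
\begin{equation}\label{form}
\begin{split}
D(\ce)&=\{u\in L^2(\mu)\mid u=\bar u\mbox{ on $M$ for some }\bar u\in\mathcal{H}\},\\
\ce(u,v)&=\int_0^1\bar u'\,\bar v'\,dx .
\end{split}
\end{equation}
Since $\mu(\{0\})>0$, there is a constant $C$ such that
\begin{equation}\label{sup}
\|\bar u\|_\infty\leq|u(0)|+\ce(u,u)^{1/2}\leq C\,\ce_1(u,u)^{1/2}.
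\end{equation}
Together with $\mu(M)<\infty$, this shows that the form is closed. It is densely defined, because every Lipschitz function on $F$ extends to an element of $\mathcal{H}$. It is Markovian, because neither truncation nor affine interpolation increases the Dirichlet integral. So \eqref{form} is a symmetric Dirichlet form.

\begin{prop}
Let $S$ be any Hausdorff space which contains the set $M\cup M'$, and extend $\mu$ by zero to $S$. If the form \eqref{form} is quasi-regular on $S$, then
$$
{\rm card}\,\big(S\setminus(M\cup M')\big)\geq{\rm card}\,(F\setminus M).
$$
\end{prop}

\begin{proof}
We have $1_M\in D(\ce)$. By \eqref{sup}, every $u\in D(\ce)$ close enough to $1_M$ is strictly positive on $M$. As all points of $M$ have positive mass, every $\ce$-nest has a member which contains $M$.

Define $\varphi\in D(\ce)$ by $\varphi(x)=x$ on $M$ and $\varphi=0$ on $M'$. By $1)$, the closure $\overline M$ of $M$ in $S$ is compact, and $\varphi$ has a version $\widetilde\varphi$ which is continuous on $\overline M$. We have $\widetilde\varphi=\varphi$ at every point of $M\cup M'$. Thus $\widetilde\varphi(\overline M)$ is a compact subset of $\R$ which contains $M$, and therefore $F$. On the other hand $\widetilde\varphi(M\cup M')=M$. So every point of $F\setminus M$ is a value of $\widetilde\varphi$ on $S\setminus(M\cup M')$.
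\end{proof}

\begin{remark*}
If $M'=\emptyset$, the form \eqref{form} is regular on $F$. The least number of points which have to be added to $M$ is then exactly ${\rm card}\,(F\setminus M)$. It equals $2^{\aleph_0}$ for $F=[0,1]$. It takes each of the values $0,1,2,\dots,\aleph_0$ if $F$ is countable with infinitely many limit points and $M$ omits the corresponding number of them.
\end{remark*}

We can now answer the question from the Introduction.

\begin{thm}
For $(E,\cb,\mu)$ and $p\in[1,\infty)$ the following assertions are equivalent.

$a)$ Condition $(\dagger)$ holds.

$b)$ Every sub-Markovian strongly continuous resolvent of contractions on $L^p(E,\mu)$ is associated on $E$ with a right process, for some compatible Lusin topology.

$c)$ For every semi-Dirichlet form on $L^2(E,\mu)$ there is a compatible Polish topology on $E$ for which the form is quasi-regular and is associated on $E$ with a Feller--Hunt process.

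$d)$ Every symmetric Dirichlet form on $L^2(E,\mu)$ is quasi-regular for some compatible Hausdorff topology on $E$.

\noindent
If $(\dagger)$ fails, there is a symmetric Dirichlet form on $L^2(E,\mu)$ which cannot be made quasi-regular by adding to $E$ a null set of fewer than $2^{\aleph_0}$ points.
\end{thm}

\begin{proof}
The implication $a)\Longrightarrow b)$ is Theorem 2.3, and $c)\Longrightarrow d)$ is trivial.

$a)\Longrightarrow c)$. By Theorem 3.3 and $2)$, it is enough to check $(**)$ for the resolvent of the form. It is known that even $(*)$ holds (see \cite[\S 3]{BBR}), but we include the short standard argument. The function $v=V_1f\wedge1$ belongs to $D(\ce)$, so the positive functions $h_n=v-nV_{n+1}v$ tend to $0$ in $D(\ce)$ by \cite[I, Theorem 2.13]{MR}. By Stampacchia's theorem there is $w_n\in D(\ce)$ with $w_n\geq h_n$ such that
$$
\ce_1(w_n,g-w_n)\geq0\quad\mbox{for all $g\in D(\ce)$ with $g\geq h_n$}.
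$$
Let $\phi\in L^2_+(E,\mu)$ and take $g=w_n+V^*_{\al+1}\phi$, where $V^*_{\al+1}$ is the adjoint of $V_{\al+1}$. We obtain $(w_n-\al V_{\al+1}w_n,\phi)_{L^2}\geq0$, so $w_n$ is a $1$-potential. Taking $g=h_n$ we obtain $\ce_1(w_n,w_n)\leq\ce_1(w_n,h_n)$. The sector condition now gives $w_n\to0$ in $D(\ce)$, and $(**)$ follows.

Suppose finally that $(\dagger)$ fails. Then $E$ is countable and contains an infinite set $M$ of atoms with $\mu(M)<\infty$. Identify $M$ with $\Q\cap[0,1]$, let $F=[0,1]$, and let $M'$ be the set of the remaining atoms. By Proposition 4.1, the form \eqref{form} can be quasi-regular only on a space with at least $2^{\aleph_0}$ points of mass zero. This proves the last assertion and shows that $d)$ fails.

The resolvent of this symmetric form induces a sub-Markovian strongly continuous resolvent of contractions on $L^p(E,\mu)$, and the two agree on $L^2\cap L^p$. A right process associated with the latter on $E$ would therefore be associated with the form. By $2)$ the form would be quasi-regular on $E$. Hence $b)$ fails too.
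\end{proof}

\begin{cor}
Suppose that $\mu$ is not carried by a countable set. Then for every semi-Dirichlet form on $L^2(E,\mu)$ there is a compatible locally compact separable metrizable topology on $E$ for which $\mu$ is a Radon measure of full support and the form is regular.
\end{cor}

\begin{proof}
By Theorem 4.2 and $3)$, an injective measurable map $i$, defined on a set of full measure, carries the form to a regular form on a locally compact space $S$. By the second assertion of Lemma 2.1, $i$ agrees a.e.\ with a measurable isomorphism of $E$ onto $S$. We pull back the topology of $S$ by this isomorphism.
\end{proof}

\begin{remark*}
The topologies in Theorem 4.2 $c)$ and in Corollary 4.3 are constructed separately. Even a symmetric Dirichlet form may have no model with a locally compact state space $S$ and a strongly continuous semigroup on $C_0(S)$.

Let $E$ be the disjoint union of two points $a,b$ of mass $1$, the integers $n\geq1$ with masses $4^{-n}$, and a bounded interval with Lebesgue measure. Consider, on its maximal domain, the Dirichlet form
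$$
\ce(u,u)=\sum_{n\geq1}2^{-n}\big[(u(n)-u(a))^2+(u(n)-u(b))^2\big].
$$
If $f$ is bounded and $u=V_1f$, then testing with $1_{\{n\}}$ gives
$$
2u(n)-u(a)-u(b)=2^{-n}(f(n)-u(n))\longrightarrow0 .
$$
In a model of the above kind, $U_1(C_0(S))$ would be uniformly dense in $C_0(S)$. Hence $u(n)\to\frac12(u(a)+u(b))$ for every $u\in C_0(S)$. Applying this to $u$ and to $u^2$ we would get $u(a)=u(b)$ for every $u\in C_0(S)$, which is impossible.
\end{remark*}

\vspace{3mm}

\noindent
{\large\bf Appendix}\\

\noindent
{\bf Proof of Lemma 1.1.}
Let $(g_m)_m$ be dense in the unit ball of $\ca$. Put $j=(g_m)_m$ and let $K$ be the closure of $j(S_\Delta)$ in $[-1,1]^{\mathbb{N}}$. The map $j$ is Borel and injective. The map $u\mapsto u\circ j$ is an isometry on $C(K)$, and its range is $\ca$ by the Stone--Weierstrass theorem.

The operators $\al U_\al$ thus act on $C(K)$. They are positive and preserve $1$, so they are given by Markov kernels $\al R_\al$, and $(R_\al)_{\al>0}$ is a resolvent. Equality \eqref{int} holds for continuous $f$, hence for all bounded Borel $f$. The $1$-excessive elements of $\ca$ correspond to continuous $1$-supermedian functions on $K$. They generate $C(K)$, so they separate the points, and $(R_\al)_{\al>0}$ is a Ray resolvent.

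For $u\in\ca\subset\cc$ we have $\al U_\al u\to u$ on $S_\Delta$, whence $j(S_\Delta)\subset D$. By \eqref{int}, $j(\Delta)$ is a trap. Finally, $\ca$ is a lattice, and its $1$-excessive elements form a min-stable convex cone containing $1$. Their differences form a vector lattice which contains the constants and separates the points of $K$. It is therefore dense in $C(K)$. \hfill$\square$\\

\noindent
{\bf Lemma A1.} {\it Let $X$ be a model of $\cv$, and let $h\in\cc$ be positive with $h(\Delta)=0$. If $w$ is a $1$-potential with $h\leq w$ $\mu$-a.e., then
$$
\PP^\lambda\Big(\sup_{t\geq0}e^{-t}h(X_t)>\eps\Big)\leq\frac{\lambda(w)}{\eps}\quad\mbox{for all }\eps>0 .
$$}

\begin{proof}
Choose a positive Borel version of $w$ with $w(\Delta)=0$. The inequalities $h\leq w$ and $\al U_{\al+1}w\leq w$ hold at $\Delta$ and $\mu$-a.e.\ on $S$.

Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\dots$ be the jump times of a Poisson process of rate $\al$, independent of $X$. The law of $X_{\sigma_k}$ is $\lambda\circ(\al U_\al)^k$. If $N\subset S$ is a Borel $\mu$-null set, then $U_\al1_N$ vanishes at $\Delta$ and $\mu$-a.e. By induction, none of these laws charges a $\mu$-null subset of $S$.

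Given $\sigma_0,\dots,\sigma_k$ and $X_{\sigma_0},\dots,X_{\sigma_k}$, the conditional expectation of $e^{-\sigma_{k+1}}w(X_{\sigma_{k+1}})$ is $e^{-\sigma_k}\al U_{\al+1}w(X_{\sigma_k})$. Hence $(e^{-\sigma_k}w(X_{\sigma_k}))_k$ is a positive supermartingale which a.s.\ dominates $(e^{-\sigma_k}h(X_{\sigma_k}))_k$. The maximal inequality gives
$$
\PP\Big(\sup_ke^{-\sigma_k}h(X_{\sigma_k})>\eps\Big)\leq\frac{\lambda(w)}{\eps}.
$$
If $\sup_te^{-t}h(X_t)>\eps$, then by right continuity $e^{-t}h(X_t)>\eps$ on an interval of positive length. Given $X$, the probability that this interval contains some $\sigma_k$ tends to $1$ as $\al\to\infty$. The assertion follows from Fatou's lemma.
\end{proof}

\end{document}
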